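\documentclass[pra,twocolumn,aps]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathds{1}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\Per}{\operatorname{Per}}

\begin{document}

\title{A short proof of the Lieb-Oxford inequality with gradient correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lewin and Lieb bounded the indirect Coulomb energy of an arbitrary many-particle state from below by $-1.4508\int\rho^{4/3}$, up to a correction involving either $\int|\nabla\rho|$ or $\int|\nabla\rho^{1/3}|^2$. We give a short proof of both inequalities, with smaller constants. The remainder in Onsager's argument is decomposed over the level sets of the density, and each level set is estimated by its volume at long range and by its perimeter at short range. The two inequalities then follow from one estimate, without maximal functions or numerical optimization.
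\end{abstract}

\maketitle

\section{Introduction and main result}

Density functional theory has to approximate the difference between the true Coulomb repulsion of a system and the classical energy of its density. Rigorous bounds on this difference serve as constraints on the approximations, and they are most useful when they involve only integrals of the density and of its gradient.

Consider $N$ particles in $\R^3$ whose positions have the joint distribution $\mathbb{P}$. Every quantum state, pure or mixed and of any spin or statistics, defines such a distribution. The density $\rho$ is the sum of the $N$ one-particle marginals of $\mathbb{P}$, and the indirect energy is
\begin{equation}
E_{\rm Ind}=\int\sum_{1\leq i<j\leq N}\frac{1}{|\bx_i-\bx_j|}\,\rd\mathbb{P}-D(\rho,\rho),
\end{equation}
where
\begin{equation*}
D(f_1,f_2)=\frac12\iint\frac{f_1(\bx)f_2(\by)}{|\bx-\by|}\,\rd\bx\,\rd\by .
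\end{equation*}
We assume that $\rho\in L^{4/3}(\R^3)$, since all the bounds below are void otherwise.

The inequality $E_{\rm Ind}\geq-C\int\rho^{4/3}$ was proved by Lieb~\cite{Lieb} with $C=8.52$ and by Lieb and Oxford~\cite{LO} with $C=1.68$. The constant was lowered further in~\cite{CH,LLS,Li}. For a constant density the Lieb-Oxford argument gives the smaller value
\begin{equation}
c_0=\frac35\left(\frac{9\pi}{2}\right)^{1/3}=\frac{9}{10}\left(\frac{4\pi}{3}\right)^{1/3}\simeq1.4508,
\end{equation}
found earlier for Jellium by Lieb and Narnhofer~\cite{LN}. Benguria, Bley and Loss~\cite{BBL} showed that $c_0$ can be approached for every density at the price of a nonlocal gradient term, and Lewin and Lieb~\cite{LL} obtained the same with local gradient terms. We prove their theorem in the following form.

\begin{theorem}[Gradient-corrected Lieb-Oxford bounds]\label{thm}
For every $\alpha>0$, both of the following inequalities hold:
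\begin{multline}
E_{\rm Ind}\geq-(c_0+\alpha)\int\rho^{4/3}\\
-\begin{cases}
\displaystyle\frac{0.001126}{\alpha^3}\int|\nabla\rho|,\\[2ex]
\displaystyle\frac{0.0195}{\alpha^2}\int|\nabla\rho^{1/3}|^2 .
\end{cases}
\label{eq:main}
\end{multline}
The best choice of $\alpha$ gives
\begin{multline}
E_{\rm Ind}\geq-c_0\int\rho^{4/3}\\
-\begin{cases}
\displaystyle0.3215\left(\int|\nabla\rho|\right)^{1/4}\left(\int\rho^{4/3}\right)^{3/4},\\[2ex]
\displaystyle0.509\left(\int|\nabla\rho^{1/3}|^2\right)^{1/3}\left(\int\rho^{4/3}\right)^{2/3}.
\end{cases}
\label{eq:opt}
\end{multline}
\end{theorem}

The four constants in~\cite{LL} are $0.001206$, $0.2097$, $0.3270$ and $1.1227$, in the same order, so Theorem~\ref{thm} contains the result of that paper. Gradients are taken in the sense of distributions, and $\int|\nabla\rho|$ denotes the total variation, so that $\rho$ may have jumps. A gradient term is $+\infty$ if $\rho$ lacks the corresponding regularity.

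We know of two earlier proofs. In~\cite{LL}, the remainder in Onsager's argument is symmetrized, its kernel is split into monotone parts, and the two gradient terms are treated separately. The second one requires an $L^2$ bound for a maximal function, whose constant comes from the Hopf-Dunford-Schwartz ergodic theorem and a numerical optimization. Large values of $\alpha$ are covered by the original Lieb-Oxford inequality.

The other proof is in a recent preprint of P\'alsson~\cite{Palsson}, which obtains $E_{\rm Ind}\geq-c_0\int\rho^{4/3}$ with no gradient term at all. That result is stronger and implies Theorem~\ref{thm}, so our contribution is the proof rather than the inequalities. P\'alsson's argument is much longer. It uses non-radial screening potentials, a modified background, a balance law derived from the wave equation, and a comparison of two nonlocal terms to within a factor $199/200$. We make no use of it.

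Our argument decomposes the remainder over the level sets of $\rho$. The resulting coefficient of $\int|\nabla\rho|$ grows only logarithmically as $\alpha\to0$. For $0<\alpha\leq1/2$ we find
\begin{multline}
E_{\rm Ind}\geq-(c_0+\alpha)\int\rho^{4/3}\\
-\frac{\pi}{92}\left(\frac13+\log\frac{1}{2\alpha}\right)\int|\nabla\rho| .
\label{eq:log}
\end{multline}
This slow growth is why no maximal function is needed. Schwarz's inequality, applied to the first line of~\eqref{eq:opt}, produces only the power $1/8$ of $\int|\nabla\rho^{1/3}|^2$, as noted in~\cite{LL}. Applied to the level-set estimate, it produces the required power $1/3$.

Several ingredients are borrowed. The starting inequality~\eqref{eq:start} comes from~\cite{Onsager,LO}, with the constant part separated as in~\cite{BBL,LL}. The polynomial maximized after~\eqref{eq:kernel} appears in~\cite{LO,LL}. The idea of cutting the remainder at a distance proportional to $\rho^{-1/3}$ is from~\cite{LL}, although here the cut depends on the level and not on the values $\rho(\bx)$ and $\rho(\by)$. Slicing a double integral into level sets and interpolating between volume and perimeter are standard in the theory of nonlocal perimeters~\cite{Visintin,PS}.

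Section~\ref{sec:proof} contains the proof. The starting inequality is derived in Appendix~\ref{app}.

\section{Proof of the two inequalities}\label{sec:proof}

We abbreviate
\begin{equation*}
I=\int\rho^{4/3},\quad G=\int|\nabla\rho|,\quad J=\int|\nabla\rho^{1/3}|^2 .
\end{equation*}
Let $R(\bx)=\big(3/(4\pi\rho(\bx))\big)^{1/3}$, and put
\begin{equation*}
g(s)=\tfrac12(1-s)_+^2(2+s),\qquad k(\bx,r)=\frac{\rho(\bx)}{r}\,g\!\left(\frac{r}{R(\bx)}\right).
\end{equation*}
Here $a_+=\max(a,0)$, and $k(\bx,r)=0$ if $\rho(\bx)=0$. Smearing a particle at $\bx$ over the ball of radius $R(\bx)$ gives (see Appendix~\ref{app})
\begin{equation}
E_{\rm Ind}\geq-c_0I-\cR,
\label{eq:start}
\end{equation}
with the remainder
\begin{equation*}
\cR=\iint k(\bx,|\bx-\by|)\,\big(\rho(\by)-\rho(\bx)\big)\,\rd\bx\,\rd\by .
\end{equation*}

The only property of $k$ that we need is
\begin{equation}
0\leq k(\bx,r)\leq\min\left(\frac{\rho(\bx)}{r},\frac{\kappa}{r^4}\right),\qquad\kappa=\frac1{92}.
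\label{eq:kernel}
\end{equation}
The first upper bound holds because $g\leq1$. For the second, note that $r^4k(\bx,r)=\frac{3}{4\pi}s^3g(s)$ with $s=r/R(\bx)$. On $[0,1]$ the derivative of $s^3g(s)$ is $3s^2(1-s)(1-s-s^2)$, so the maximum is attained at $s=(\sqrt5-1)/2$. Hence $r^4k(\bx,r)\leq3(5\sqrt5-11)/(16\pi)<1/92$.

We now introduce the level sets $\Omega_t=\{\rho>t\}$, which have finite volume for $t>0$, and write
\begin{equation*}
\rho(\by)-\rho(\bx)\leq\int_0^\infty\1\big(\rho(\bx)\leq t<\rho(\by)\big)\,\rd t .
\end{equation*}
Wherever the integrand is nonzero, we may replace $\rho(\bx)$ by $t$ on the right side of~\eqref{eq:kernel}. With $\bh=\by-\bx$, Tonelli's theorem gives
\begin{equation}
\cR\leq\int_0^\infty\rd t\int\min\left(\frac{t}{|\bh|},\frac{\kappa}{|\bh|^4}\right)m_t(\bh)\,\rd\bh,
\label{eq:levels}
\end{equation}
where
\begin{equation*}
m_t(\bh)=\big|\{\bx\ :\ \bx\notin\Omega_t,\ \bx+\bh\in\Omega_t\}\big| .
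\end{equation*}
Fix $\ell>0$. We write the right side of~\eqref{eq:levels} as $\cR_1+\cR_2$, where $\cR_1$ is the contribution of $|\bh|>\ell t^{-1/3}$ and $\cR_2$ is that of $|\bh|\leq\ell t^{-1/3}$.

\subsection{Bound on $\cR_1$ in terms of $\rho^{4/3}$}

At long range we use the kernel $\kappa/|\bh|^4$ and the trivial bound $m_t(\bh)\leq|\Omega_t|$. This gives
\begin{equation}
\cR_1\leq\frac{4\pi\kappa}{\ell}\int_0^\infty t^{1/3}|\Omega_t|\,\rd t=\frac{3\pi\kappa}{\ell}\,I .
\label{eq:R1}
\end{equation}

\subsection{Bound on $\cR_2$ in terms of $|\nabla\rho|$}

Assume that $G<\infty$, and let $\Per(\Omega)=\int|\nabla\1_\Omega|$ denote the perimeter of a set $\Omega$. The coarea formula~\cite[Sec.~5.5]{EG}, valid for every non-negative integrable function of finite total variation, states that
\begin{equation}
\int_0^\infty\Per(\Omega_t)\,\rd t=G .
\label{eq:coarea}
\end{equation}
The perimeter controls $m_t$ through the following standard fact, in which $\rd\omega$ is the surface measure on the unit sphere.

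\begin{lemma}[Translation of a level set]\label{lem}
For all $r,t>0$,
\begin{equation*}
\int_{\mathbb{S}^2}m_t(r\omega)\,\rd\omega\leq\pi r\Per(\Omega_t).
\end{equation*}
\end{lemma}

In polar coordinates, the lemma gives
\begin{equation*}
\cR_2\leq\pi\int_0^\infty\Per(\Omega_t)\int_0^{\ell t^{-1/3}}\!\min\left(tr^2,\frac{\kappa}{r}\right)\rd r\,\rd t .
\end{equation*}
The substitution $r=st^{-1/3}$ shows that the inner integral does not depend on $t$. By~\eqref{eq:coarea}, therefore,
\begin{equation}
\cR_2\leq\pi G\int_0^\ell\min\left(s^2,\frac{\kappa}{s}\right)\rd s .
\label{eq:R2}
\end{equation}

Choose $\ell=3\pi\kappa/\alpha$, so that $\cR_1\leq\alpha I$. Bounding the minimum in~\eqref{eq:R2} by $s^2$, we obtain
\begin{equation*}
\cR_2\leq\frac{\pi\ell^3}{3}\,G=\frac{9\pi^4}{92^3}\,\frac{G}{\alpha^3}.
\end{equation*}
Since $9\pi^4/92^3<0.001126$, this proves the first line of~\eqref{eq:main}. The integral in~\eqref{eq:R2} is also at most $\kappa/3+\kappa\big(\log(\ell\kappa^{-1/3})\big)_+$, and $\ell\kappa^{-1/3}=3\pi\kappa^{2/3}/\alpha<1/(2\alpha)$. This proves~\eqref{eq:log}.

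\begin{proof}[Proof of Lemma~\ref{lem}]
For a smooth function $f$,
\begin{equation*}
\big(f(\bx+r\omega)-f(\bx)\big)_+\leq\int_0^r\big(\omega\cdot\nabla f(\bx+s\omega)\big)_+\,\rd s .
\end{equation*}
Integrate first over $\bx$ and then over $\omega$. Since $\int_{\mathbb{S}^2}(\omega\cdot\bv)_+\,\rd\omega=\pi|\bv|$, we get
\begin{equation*}
\int_{\mathbb{S}^2}\int\big(f(\bx+r\omega)-f(\bx)\big)_+\,\rd\bx\,\rd\omega\leq\pi r\int|\nabla f| .
\end{equation*}
Take for $f$ a mollification of $\1_{\Omega_t}$. Then $\int|\nabla f|\leq\Per(\Omega_t)$. As the mollification is removed, $f\to\1_{\Omega_t}$ in $L^1$, so the integral over $\bx$ on the left tends to $m_t(r\omega)$ uniformly in $\omega$.
\end{proof}

\subsection{Bound on $\cR_2$ in terms of $|\nabla\rho^{1/3}|^2$}

Assume that $J<\infty$. Since $\rho^{1/3}\in L^3\cap L^4$ has its gradient in $L^2$, the chain rule $\nabla\rho=3\rho^{2/3}\nabla\rho^{1/3}$ holds, as one sees by mollifying $\rho^{1/3}$. Schwarz's inequality then gives $G\leq3\sqrt{IJ}<\infty$.

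We return to~\eqref{eq:R2}, and this time bound the minimum by a geometric mean:
\begin{equation*}
\min\left(s^2,\frac{\kappa}{s}\right)\leq(s^2)^{1/6}\left(\frac{\kappa}{s}\right)^{5/6}=\frac{\kappa^{5/6}}{\sqrt s}.
\end{equation*}
Integrating and using $2\sqrt{ab}\leq a+b$, we find
\begin{equation*}
\cR_2\leq6\pi\kappa^{5/6}\sqrt{\ell IJ}\leq\frac{3\pi\kappa}{\ell}\,I+3\pi\kappa^{2/3}\ell^2J .
\end{equation*}
We add~\eqref{eq:R1} and choose $\ell=6\pi\kappa/\alpha$. The result is
\begin{equation*}
\cR\leq\alpha I+\frac{108\pi^3}{92^{8/3}}\,\frac{J}{\alpha^2}.
\end{equation*}
Since $108\pi^3/92^{8/3}<0.0195$, this proves the second line of~\eqref{eq:main}.

Finally, for $A,B>0$,
\begin{align*}
\min_{\alpha>0}\big(\alpha I+AG\alpha^{-3}\big)&=\tfrac43(3A)^{1/4}G^{1/4}I^{3/4},\\
\min_{\alpha>0}\big(\alpha I+BJ\alpha^{-2}\big)&=\tfrac32(2B)^{1/3}J^{1/3}I^{2/3}.
\end{align*}
With $A=0.001126$ and $B=0.0195$, the two prefactors are below $0.3215$ and $0.509$. This gives~\eqref{eq:opt} and completes the proof of Theorem~\ref{thm}.\hfill$\square$

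\appendix
\section{Derivation of~\eqref{eq:start}}\label{app}

This is the classical argument of Onsager~\cite{Onsager}, in the form used in~\cite{LO,BBL,LL}. All the Coulomb integrals involving $\rho$ below are finite, because $\rho\in L^1\cap L^{4/3}\subset L^{6/5}$ and hence $D(\rho,\rho)<\infty$ by the Hardy-Littlewood-Sobolev inequality~\cite[Thm.~4.3]{LiebLoss}.

For $\rho(\bx)>0$, let $\mu_\bx$ be the uniform probability density on the ball of center $\bx$ and radius $R(\bx)$. Its self-energy is $D(\mu_\bx,\mu_\bx)=3/(5R(\bx))$. By Newton's theorem, its potential at $\by$ is
\begin{equation}
\frac{1-g\big(|\bx-\by|/R(\bx)\big)}{|\bx-\by|}\leq\frac{1}{|\bx-\by|}.
\label{eq:newton}
\end{equation}

With $\mathbb{P}$-probability one, $\rho(\bx_i)>0$ for every $i$. Two applications of~\eqref{eq:newton} give $2D(\mu_{\bx_i},\mu_{\bx_j})\leq|\bx_i-\bx_j|^{-1}$. With $\nu=\sum_i\mu_{\bx_i}$, the positive definiteness of the Coulomb kernel gives $D(\nu-\rho,\nu-\rho)\geq0$. Therefore
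\begin{multline*}
\sum_{i<j}\frac{1}{|\bx_i-\bx_j|}\geq D(\nu,\nu)-\sum_i\frac{3}{5R(\bx_i)}\\
\geq-D(\rho,\rho)+\sum_i\left(2D(\rho,\mu_{\bx_i})-\frac{3}{5R(\bx_i)}\right).
\end{multline*}
We integrate against $\mathbb{P}$, subtract $D(\rho,\rho)$, and insert the potential~\eqref{eq:newton}. The unscreened Coulomb terms cancel, leaving
\begin{multline}
E_{\rm Ind}\geq-\iint k(\bx,|\bx-\by|)\,\rho(\by)\,\rd\bx\,\rd\by\\
-\frac35\int\frac{\rho(\bx)}{R(\bx)}\,\rd\bx .
\label{eq:onsager}
\end{multline}
Since $\int_0^1s\,g(s)\,\rd s=1/10$, we have
\begin{equation*}
\int k(\bx,|\bx-\by|)\,\rd\by=\frac{2\pi}{5}\rho(\bx)R(\bx)^2=\frac{3}{10R(\bx)} .
\end{equation*}
Writing $\rho(\by)=\rho(\bx)+\big(\rho(\by)-\rho(\bx)\big)$ in~\eqref{eq:onsager}, we conclude that
\begin{equation*}
E_{\rm Ind}\geq-\frac{9}{10}\int\frac{\rho(\bx)}{R(\bx)}\,\rd\bx-\cR=-c_0I-\cR .
\end{equation*}

\begin{thebibliography}{99}

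\bibitem{Lieb} E.~H. Lieb, Phys. Lett. A \textbf{70}, 444 (1979).

\bibitem{LO} E.~H. Lieb and S. Oxford, Int. J. Quantum Chem. \textbf{19}, 427 (1981).

\bibitem{CH} G.~K.-L. Chan and N.~C. Handy, Phys. Rev. A \textbf{59}, 3075 (1999).

\bibitem{LLS} M. Lewin, E.~H. Lieb, and R. Seiringer, Lett. Math. Phys. \textbf{112}, 92 (2022).

\bibitem{Li} Y. Li, Phys. Rev. A \textbf{114}, 062811 (2026).

\bibitem{LN} E.~H. Lieb and H. Narnhofer, J. Stat. Phys. \textbf{12}, 291 (1975).

\bibitem{BBL} R.~D. Benguria, G.~A. Bley, and M. Loss, Int. J. Quantum Chem. \textbf{112}, 1579 (2012).

\bibitem{LL} M. Lewin and E.~H. Lieb, Phys. Rev. A \textbf{91}, 022507 (2015), arXiv:1408.3358.

\bibitem{Palsson} G.~K. P\'alsson, \emph{The Lieb-Oxford constant lies below the ion-sphere value}, arXiv:2612.12980 (2026).

\bibitem{Onsager} L. Onsager, J. Phys. Chem. \textbf{43}, 189 (1939).

\bibitem{Visintin} A. Visintin, Japan J. Indust. Appl. Math. \textbf{8}, 175 (1991).

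\bibitem{PS} A.~C. Ponce and D. Spector, C. R. Math. \textbf{355}, 960 (2017).

\bibitem{EG} L.~C. Evans and R.~F. Gariepy, \emph{Measure Theory and Fine Properties of Functions} (CRC Press, Boca Raton, 1992).

\bibitem{LiebLoss} E.~H. Lieb and M. Loss, \emph{Analysis}, 2nd ed. (American Mathematical Society, Providence, 2001).

\end{thebibliography}

\end{document}
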